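\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}
\title{Efimov's theorem for fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\sign}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\inner}[2]{\left\langle{#1},{#2}\right\rangle}

\begin{document}
\begin{abstract}
We extend the theorems of Hilbert and Efimov to wave fronts with non-degenerate singular points. If such a front in $\R^3$ is intrinsically complete and has Gaussian curvature $K\le-1$, then every component of its regular set has a boundary point of positive singular curvature. The singular set may be non-compact. If the singular curvature is non-positive outside a compact set, then the front is a torus or a cylinder, and the curvature of its edges exactly cancels that of its regular part. The argument includes a short proof of Efimov's theorem itself.
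\end{abstract}
\maketitle

\section*{Introduction}
Let $M^2$ be a connected oriented $2$-manifold without boundary. A $C^\infty$-map $f\colon M^2\to\R^3$ is a \emph{front} if it has a unit normal field $\nu$ for which $(f,\nu)$ is an immersion. We write $\Sigma_f$ for the set where $f$ fails to be an immersion, and $K$ for the Gaussian curvature on its complement. All singular points in this paper are assumed to be \emph{non-degenerate} (see Section~\ref{sec:local}). This class contains the generic singularities, namely cuspidal edges and swallowtails.

Saji, Umehara and Yamada \cite{SUY} attached to cuspidal edges an intrinsic invariant, the \emph{singular curvature} $\kappa_s$. By the Gauss-Bonnet formula (\cite{K}, \cite{SUY}), the curvature of a front is the signed measure
\begin{equation}\tag{1}\label{eq:measure}
 K\,dA+2\kappa_s\,ds .
\end{equation}
They also found that its two terms constrain each other: $K\ge0$ forces $\kappa_s\le0$ (\cite[Theorem 3.1]{SUY}). That result is local. For $K<0$ there is no local restriction on the sign of $\kappa_s$ (Example~\ref{ex:cubic}), and we shall prove a global one.

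By the theorems of Hilbert \cite{Hi} and Efimov \cite{E}, no complete immersed surface in $\R^3$ has $K=-1$, or even $K\le-1$. G\'alvez, Mart\'\i{}nez and Teruel \cite{GMT} described complete immersed surfaces with $K\le-1$ outside a compact set. Regularity matters in these results. Rozendorn showed that Efimov's theorem fails if isolated points of lower regularity are allowed (see \cite{R}; see also \cite{SV} for branch points). It also fails for fronts as it stands, since the pseudosphere is a complete front with $K=-1$. However, the edge of the pseudosphere is positively curved. So the natural question is whether a complete front can have curvature at most $-1$ when its edges are taken into account.

We call $f$ \emph{intrinsically complete} if every subset of $M^2$ that is bounded for the path distance of $ds^2=|df|^2$ is relatively compact. For fronts with only cuspidal edges and swallowtails, this is the usual completeness of a metric space. Complete fronts in the sense of \cite{SUY} have this property, but here $\Sigma_f$ need not be compact. A \emph{regular component} is a connected component of $M^2\setminus\Sigma_f$. Our main result is the following:
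\begin{quote}\itshape
If $f$ is intrinsically complete and $K\le-1$, then every regular component has a cuspidal edge point with $\kappa_s>0$ on its boundary \textup{(Theorem~\ref{thm:main})}.
\end{quote}
In particular, the measure \eqref{eq:measure} of an intrinsically complete front is never bounded above by $-dA$. The case $\Sigma_f=\emptyset$ is Efimov's theorem.

We can also say how much positive curvature is needed. If the points with $\kappa_s>0$ on the boundary of a regular component $U$ form a relatively compact set, then
\begin{equation}\tag{2}\label{eq:balance}
 \int_U|K|\,dA=\int_{\partial U}\kappa_s\,ds
\end{equation}
(Theorem~\ref{thm:balance}). When this condition holds for all $U$, summation gives the sharp inequality
\begin{equation}\tag{3}\label{eq:ineq}
 \Area(M^2)\le\int_{M^2}|K|\,dA\le2\int_{\Sigma_f}\kappa_s^+\,ds
 \qquad\bigl(\kappa_s^+:=\max(\kappa_s,0)\bigr).
\end{equation}
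If $\kappa_s\le0$ outside a compact set, then $M^2$ is a torus or a cylinder (Corollary~\ref{cor:type}). For $K=-1$ we prove \eqref{eq:ineq} without any compactness assumption (Theorem~\ref{thm:const}). For variable $K$, we have not been able to remove that assumption from \eqref{eq:ineq}.

The plan of showing that a Gauss image has no concave boundary, and is therefore convex, is due to Efimov (see the exposition by Klotz Milnor \cite{KM}). We carry it out on a regular component, which is an incomplete surface. Section~\ref{sec:local} shows that $\kappa_s\le0$ makes the folds of the Gauss map convex. Section~\ref{sec:concave} proves the estimate that excludes concavity at infinity. In place of Efimov's chains of asymptotic curves, it uses a maximum principle for the number of level lines of a height function separating two points. The main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:total} is devoted to \eqref{eq:balance}, and Section~\ref{sec:const} to constant curvature.

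\section{Singular curvature and the Gauss map}\label{sec:local}
In local coordinates $(u,v)$, we set
\[
 \lambda:=\det(f_u,f_v,\nu),\qquad \lambda_\#:=\det(\nu_u,\nu_v,\nu).
\]
Then $\Sigma_f=\{\lambda=0\}$, and a singular point is \emph{non-degenerate} if $d\lambda\ne0$ there. Thus $\Sigma_f$ is a closed subset consisting of disjoint regular curves, across which $\lambda$ changes sign. The closure $\overline U$ of a regular component is a surface with boundary, and $\partial U$ is a union of such curves. A singular point is a cuspidal edge if and only if $\ker df$ is transversal to $\Sigma_f$ (\cite{KRSUY}).

We orient each regular component so that $\lambda>0$. The two components adjacent to a singular curve then induce the same orientation on it. If $\hat\gamma$ is the image of a singular curve with this orientation, the singular curvature at a cuspidal edge is $\kappa_s=\det(\hat\gamma',\hat\gamma'',\nu)/|\hat\gamma'|^3$.

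From now on, assume $K\le-1$ on $M^2\setminus\Sigma_f$. Since $\lambda_\#=K\lambda$ there, $\lambda_\#$ also changes sign across $\Sigma_f$. Hence it vanishes on $\Sigma_f$, and $K$ extends smoothly to $M^2$. At $p\in\Sigma_f$, both $df$ and $d\nu$ have rank one and their kernels are distinct, because $(f,\nu)$ is an immersion. Their images are perpendicular, because $\inner{df(X)}{d\nu(Y)}$ is symmetric in $X,Y$.

Near $p$, the map $df+d\nu\colon TM^2\to\nu^\perp$ is therefore invertible, and $d\nu\circ(df+d\nu)^{-1}$ is a symmetric endomorphism with distinct eigenvalues. Its eigenlines are the principal lines at regular points, and the images of $df$ and $d\nu$ on $\Sigma_f$. So \emph{the pair of principal lines is smooth on all of $M^2$}, both in $\nu^\perp$ and in $TM^2$.

Let $e_1\in\nu^\perp$ be a local unit principal vector and $e_2:=\nu\times e_1$. The form
\begin{equation}\label{eq:alpha}
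 \alpha:=\inner{de_1}{e_2}
\end{equation}
does not depend on the choice of $e_1$, so it is a smooth $1$-form on $M^2$. On each regular component, $d\alpha=-K\,dA=|K|\,dA$. At a cuspidal edge we may take $e_1$ tangent to $\hat\gamma$, which gives $\alpha=\kappa_s\,ds$ along $\Sigma_f$.

\begin{definition}
On the whole of $\Sigma_f$, we denote by $\kappa_s\,ds$ the restriction of $\alpha$.
\end{definition}

At a swallowtail this is the continuous extension considered in \cite[Proposition 1.13]{SUY}. The next lemma is a form of the duality between a front and its Gauss map, which was studied in \cite{SUY2}.

\begin{lemma}[Convex folds]\label{lem:fold}
The form $\kappa_s\,ds$ is negative at every singular point that is not a cuspidal edge. Suppose that $\kappa_s\,ds\le0$ on $\Sigma_f$ near $p$. Then
\begin{enumerate}
\item[(a)] $|df|\le|d\nu|$ on vectors tangent to $\Sigma_f$ near $p$;
\item[(b)] $\nu$ has a fold at $p$, and maps a suitable half-neighborhood of $p$ on either side of $\Sigma_f$ homeomorphically onto a convex subset of $S^2$, with $\nu(p)$ on its boundary.
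\end{enumerate}
\end{lemma}
\begin{proof}
Choose positively oriented Cartesian coordinates whose axes are parallel to the image of $df_p$, the image of $d\nu_p$, and $\nu(p)$. Write
\begin{equation}\label{eq:chart}
 f=(x_1,x_2,x_3),\qquad \nu=\frac{(-y_1,-y_2,1)}{\sqrt{1+|y|^2}},\qquad dx_3=y_1\,dx_1+y_2\,dx_2 .
\end{equation}
Here $y$ is a gnomonic chart of $S^2$, in which great circles are straight lines. The functions $(u,v):=(x_1,y_2)$ are coordinates near $p$. For $S:=x_2y_2-x_3$ we have $x_2=S_v$ and $y_1=-S_u$. The Jacobians of $(x_1,x_2)$ and of $y$ are $S_{vv}$ and $-S_{uu}$. Hence $\lambda$ is a positive multiple of $S_{vv}$, and
\[
 S_{uu}=kS_{vv},\qquad k:=|K|(1+|y|^2)^2\ge1 .
\]
The second derivatives of $S$ vanish at $p$. Set $(A,B):=(S_{uvv},S_{vvv})(p)\ne(0,0)$. Then $S_{uuu}=kA$ and $S_{uuv}=kB$ at $p$, and $\xi:=B\partial_u-A\partial_v$ is a positive tangent vector of $\Sigma_f$. The point $p$ is a cuspidal edge if and only if $B\ne0$. Along $\Sigma_f$ the image of $df$ is spanned by $f_u=(1,S_{uv},*)$. Thus
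\[
 |df(\xi)|=|B|,\qquad |d\nu(\xi)|=|A|,\qquad \alpha(\xi)=\xi S_{uv}=kB^2-A^2 .
\]
This proves the first assertion and (a).

If $\alpha(\xi)\le0$, then $A\ne0$ and $\partial_u^2y_1(p)=-kA\ne0$. So there are coordinates $(w,v)$ in which $y_1=g(v)-\sign(A)w^2$, where
\[
 g''=-S_{uvv}+\frac{S_{uuv}^2}{S_{uuu}}=-\frac{A^2-kB^2}{A}\qquad\text{at }p .
\]
Therefore $\nu$ is a fold with local image $\{\sign(A)(y_1-g(y_2))\le0\}$, and the boundary of this set has non-negative inward curvature at $\nu(p)$. The same holds at all nearby singular points, which gives (b).
\end{proof}

\begin{example}\label{ex:cubic}
Take $S=A(u^3/6+uv^2/2)+u^2v/2+v^3/6$. The resulting front
\[
 f(u,v)=\Bigl(u,\ Auv+\frac{u^2+v^2}2,\ \frac{Auv^2}2-\frac{Au^3}6+\frac{v^3}3\Bigr)
\]
is proper, hence intrinsically complete, and has $K=-(1+|y|^2)^{-2}<0$. Its singular set $\{v=-Au\}$ consists of cuspidal edges, along which $\kappa_s$ has the sign of $1-A^2$. So both signs occur when $K<0$, and our main theorem would be false with $K<0$ in place of $K\le-1$.
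\end{example}

\section{Behavior near a concave boundary}\label{sec:concave}
In \eqref{eq:chart}, regard $x=(x_1,x_2)$ as a function of $y$ near a regular point. Since $x\cdot dy=d(x\cdot y-x_3)$, the Jacobian matrix $Dx$ is symmetric. Moreover,
\begin{equation}\label{eq:jac}
 \det Dx=\frac1{K(1+|y|^2)^2}\in[-1,0),\qquad ds^2\le(1+|y|^2)|dx|^2 .
\end{equation}
An affine substitution $y=T\tilde y+y_0$, together with $\tilde x={}^tTx$, preserves the symmetry and multiplies the determinant by a positive constant.

The following proposition plays the role of Efimov's lemma on concave boundary points. We set
\[
 \delta(y):=\tfrac12y_1^2-y_2,\qquad \Omega:=\{y\in\R^2\,;\,|y_1|<1,\ 0<\delta<\tfrac12\},
\]
so that $\Omega$ is concave along the parabola $\delta=0$. Fix $b\in(0,1)$ and put
\[
 R(s):=\{|y_1|<b,\ 0<\delta<s^2\}\qquad(0<s\le\tfrac12).
\]

\begin{proposition}\label{prop:key}
Let $x\colon\Omega\to\R^2$ be a smooth map such that $Dx$ is symmetric and $-c^2\le\det Dx<0$, where $c>0$. Let $d$ be the path distance of the flat metric $|dx|^2$ on $\Omega$. Then the function $d\bigl(\,\cdot\,,\Omega\setminus R(1/2)\bigr)$ is bounded.
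\end{proposition}

We first recall a standard way to count separating lines. Let $P\subset\Omega$ be a compact disc whose boundary is a polygon for the flat metric. With its own path distance, $P$ is a CAT(0) space (\cite[Chapter II.5]{BH}). So any $p,q\in P$ are joined by a unique geodesic $[p,q]$, which is a broken line, and every straight segment in $P$ is a geodesic.

Let $\ell$ be a non-zero linear function of $x$. A \emph{leaf} of $\ell$ is a component of a level set of $\ell$ in $P$. We discard finitely many levels when necessary, including those of the vertices of $P$. Then each leaf is a straight chord that cuts $P$ into two pieces. By uniqueness of geodesics, $[p,q]$ meets a leaf at most once, and it does so exactly when the leaf separates $p$ from $q$. Hence
\begin{equation}\label{eq:count}
 D_\ell(p,q):=\int_{[p,q]}|d\ell|
 =\int_{\R}\#\{\text{leaves of level $r$ separating $p$ from $q$}\}\,dr .
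\end{equation}
In particular, $D_\ell$ is a continuous pseudo-distance.

\begin{lemma}\label{lem:convex}
Let $w\in P$. Near any interior point of $P$, the function $D_\ell(w,\cdot)$ is a convex function of $\ell$ with slopes $\pm1$.
\end{lemma}
\begin{proof}
Take a small round disc $\Delta$ of the flat metric around the point, and let $J_r$ be the leaf of level $r$ that meets $\Delta$. Set $\epsilon(r)=1$ if $w$ and $\Delta\cap\{\ell<r\}$ are on the same side of $J_r$, and $\epsilon(r)=-1$ otherwise. The sides containing $\Delta\cap\{\ell<r\}$ increase with $r$, so $\epsilon$ is non-decreasing. By \eqref{eq:count},
\[
 D_\ell(w,q)-D_\ell(w,p)=\int_{\ell(p)}^{\ell(q)}\epsilon(r)\,dr\qquad(p,q\in\Delta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $z=(z_1,z_2)\in R(s)\setminus R(s/2)$. We shall show that
\begin{equation}\label{eq:step}
 L:=d\bigl(z,\Omega\setminus R(s)\bigr)\le C\sqrt s ,
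\end{equation}
where $C$ denotes constants depending only on $c$. The proposition follows by summing \eqref{eq:step} over $s=2^{-j}$, $j\ge1$.

The flat area $\mathcal A$ of $R(s)$ is at most $2c^2s^2$. Let
\[
 W:=\{|y_1|\le b,\ s^2/16\le\delta\le s^2\},
\]
and let $\Gamma:=W\setminus R(s)$, which is the union of three sides of $W$ and is connected. Choose a polygonal disc $P$ containing $W$ in its interior.

\smallskip
\emph{Step 1: a short chord separates $z$ from $\Gamma$.}
Let $\gamma$ be a unit speed geodesic of $P$ from $z$ to a point of $\Gamma$. Its length is at least $L$. On the subarc $\gamma_0:=\gamma([L/4,L/2])$ we have $\int_{\gamma_0}|dx_i|\ge L/8$ for $i=1$ or $i=2$. The leaves $J$ of $x_i$ through different points of $\gamma_0$ are different. The part of such a leaf at distance less than $L/2$ from its point on $\gamma_0$ lies in $R(s)$. Writing $|J|$ for the length, the coarea formula gives
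\[
 \int_{\gamma_0}\min(|J|,L/2)\,|dx_i|\le\mathcal A .
\]
So some leaf $J$ has $\min(|J|,L/2)\le8\mathcal A/L$. If $L^2\le16\mathcal A$, then \eqref{eq:step} holds. Otherwise
\begin{equation}\label{eq:chord}
 |J|\le8\mathcal A/L<L/2 .
\end{equation}
Then $J\subset R(s)$, so $J$ misses $\Gamma$. As $\gamma$ crosses $J$ once, $J$ separates $z$ from $\Gamma$. Let $Z$ be the closed piece of $P$ cut off by $J$ that contains $z$, and let $w$ be the point of $J\cap\gamma$. The geodesic $[w,z]$ has length at least $L/4$.

\smallskip
\emph{Step 2: a maximum principle.}
Let $a=z_1$ or $a=z_1+s/2$, and set
\[
 \ell:=x_1+ax_2,\qquad \varphi:=D_\ell(w,\cdot),\qquad
 t:=\delta-\tfrac12(y_1-a)^2=ay_1-y_2-\tfrac12a^2 .
\]
Then $t\le\delta$ and $t(z)\ge s^2/8$. Let $y^*$ be a maximum point of $\varphi+2ct$ on the compact set $Z\cap W\cap\{t\ge t(z)\}$. We claim that $y^*\in J$.

Suppose not. Since $Z\cap\Gamma=\emptyset$ and $\delta(y^*)\ge s^2/8$, the point $y^*$ is interior to $Z\cap W$. The level set of $t$ through $y^*$ is a line with direction $\tau=(1,a)$, on which $\varphi$ has a local maximum. By Lemma~\ref{lem:convex}, $\ell$ cannot be a local parameter of this line at $y^*$. Thus $\inner{Dx\,\tau}{\tau}=0$ at $y^*$. Computing the determinant of the symmetric matrix $Dx$ in the unimodular basis $\tau,(0,1)$, we get
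\[
 \Bigl(\frac{\partial\ell}{\partial y_2}\Bigr)^2=-\det Dx\le c^2\qquad\text{at }y^* .
\]
Now decrease $y_2$ slightly. Then $t$ increases at unit rate, while $\varphi$ changes by no more than $\ell$ does. So $\varphi+2ct$ increases, a contradiction.

Hence $y^*\in J$. Since $\sqrt{1+a^2}\le2$, we have $\varphi(y^*)\le2|J|$, and so
\begin{equation}\label{eq:variation}
 \int_{[w,z]}|dx_1+a\,dx_2|=\varphi(z)\le2|J|+2cs^2 .
\end{equation}

\smallskip
\emph{Step 3.}
The two values of $a$ differ by $s/2$. So $dx_1$ and $dx_2$ are linear combinations of the two forms $dx_1+a\,dx_2$, with coefficients bounded by $C/s$. By \eqref{eq:chord} and \eqref{eq:variation},
\[
 \frac L4\le\int_{[w,z]}|dx|\le\frac Cs\Bigl(\frac{s^2}L+s^2\Bigr),
\]
which implies \eqref{eq:step}.
\end{proof}

\section{The main theorem}\label{sec:main}
\begin{theorem}[Efimov's theorem for fronts]\label{thm:main}
Let $f\colon M^2\to\R^3$ be an intrinsically complete front whose singular points are non-degenerate, and suppose that $K\le-1$ on $M^2\setminus\Sigma_f$. Then the boundary of every regular component contains a cuspidal edge point with $\kappa_s>0$.
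\end{theorem}

We prepare the proof in a form that will also serve in Section~\ref{sec:total}. Fix a regular component $U$. For $p,q\in\overline U$, let $\rho(p,q)$ be the infimum of the lengths of $\nu\circ\gamma$ over paths $\gamma$ in $\overline U$ from $p$ to $q$. It suffices to use paths whose interior lies in $U$. The pseudo-distance $\rho$ is continuous, and
\[
 \rho(p,q)\ge\dist(\nu(p),\nu(q)),
\]
where $\dist$ is the spherical distance.

Let $\Lambda$ be the closure of the set of cuspidal edge points of $\partial U$ with $\kappa_s>0$. Put $\beta(p):=\rho(p,\Lambda)$, with $\beta=\infty$ if $\Lambda=\emptyset$. Lemma~\ref{lem:fold}\,(a) and (b) apply at every point of $\partial U\setminus\Lambda$. Hence $\nu|_{\overline U}$ is injective near each $p\notin\Lambda$, and $\rho(p,\cdot)$ has a positive lower bound outside any neighborhood of such a point.

A \emph{lift} of a subset of $S^2$ is a continuous map $\sigma$ from it into $U$ with $\nu\circ\sigma=\mathrm{id}$. Since $\nu|_U$ is a local diffeomorphism, a lift of a connected set is determined by one value, and a lift of a compact set extends to a neighborhood. A \emph{segment} is a lift of a great circle arc of length less than $\pi$.

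\begin{lemma}[Filling a rectangle]\label{lem:rect}
Let $Q=[-1,1]\times[-h,h]$ in affine coordinates $(y_1,y_2)$ of a gnomonic chart. Let $\sigma$ be a lift of the union of the sides $y_1=\pm1$ and the middle line $y_2=0$ of $Q$. Suppose that the minimum of $\beta$ on the lifted middle line exceeds the spherical lengths of all vertical segments in $Q$. Then $\sigma$ extends to $Q\cap\{|y_2|<h\}$.
\end{lemma}
\begin{proof}
We treat the upper half. For some $b<1$ and all small $\varepsilon>0$, the lift extends to the points of $Q$ with $|y_1|\ge b$ or $|y_2|\le2\varepsilon$. Set
\[
 Q_t:=\{y\in Q\,;\,0\le y_2<\varepsilon y_1^2+t\}\qquad(\varepsilon\le t\le h-\varepsilon),
\]
and let $t$ be the largest value for which $\sigma$ extends to $Q_t$. It suffices to show that $t=h-\varepsilon$.

In the coordinates $\bigl(y_1,(y_2-t)/2\varepsilon\bigr)$, the set $Q_t$ contains $\Omega$. By \eqref{eq:jac}, Proposition~\ref{prop:key} applies to $f\circ\sigma$. The set $Q_t\setminus R(1/2)$ lies in a compact set on which $\sigma$ is defined. So $\sigma(Q_t)$ is bounded for $ds^2$, and hence is relatively compact. Following vertical segments, we also see that $\beta$ has a positive lower bound on $\sigma(Q_t)$.

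Let $y^*$ be a point of the top parabola of $Q_t$ with $|y_1^*|<1$. The set of limit points of $\sigma(y)$ as $y\to y^*$ is non-empty and connected. It lies in $\nu^{-1}(y^*)\cap(\overline U\setminus\Lambda)$, which is discrete. Thus $\sigma(y)$ converges to a point $p$.

If $p\in\partial U$, then by Lemma~\ref{lem:fold}\,(b) the part of $Q_t$ near $y^*$ lies in a convex set having $y^*$ on its boundary. This is impossible, because $y^*$ is interior to the convex hull of that part. Hence $p\in U$. So $\sigma$ extends to the closure of $Q_t$, and then to a neighborhood of it. By maximality, $t=h-\varepsilon$.
\end{proof}

For $p\in U$, we set $B(p,r):=\{q\in\overline U\,;\,\rho(p,q)<r\}$.

\begin{lemma}\label{lem:star}
If $r\le\pi$ and $r<\beta(p)$, then each $q\in B(p,r)\cap U$ is joined to $p$ by a segment. In particular, $\rho(p,q)=\dist(\nu(p),\nu(q))$ on $B(p,r)$.
\end{lemma}
\begin{proof}
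The endpoints of segments from $p$ of length less than $r$ form an open subset of the connected set $B(p,r)\cap U$. To see that it is closed, let such endpoints $q_j$ converge to $q\in B(p,r)\cap U$. If $\nu(q)=\nu(p)$, the lengths of the segments tend to $0$, and $q=p$.

Otherwise, the shortest arc from $\nu(p)$ to $\nu(q)$ has length less than $r$ and lies in a gnomonic chart. In this chart, prolong the line segment from $\nu(p)$ to $\nu(q_j)$ by $\eta$ at both ends, and take it as the middle line of a rectangle $Q_j$ of half-width $\eta$. Small discs around $\nu(p)$ and $\nu(q)$ lift to neighborhoods of $p$ and $q$, and $\beta\ge\beta(p)-r>0$ on the segments. So Lemma~\ref{lem:rect} applies to $Q_j$ for a fixed small $\eta$ and all large $j$.

For large $j$, the interior of $Q_j$ contains $\nu(q)$. Its lift agrees with the lift of the disc around $\nu(q)$, since they agree at $\nu(q_j)$. It therefore contains a segment from $p$ to $q$.
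\end{proof}

\begin{proposition}[Convexity]\label{prop:convex}
Let $p\in U$.
\begin{enumerate}
\item[(a)] If $\beta(p)>\pi$, then $\rho(p,q)=\dist(\nu(p),\nu(q))$ for all $q\in\overline U$. Consequently, $\beta\le\pi$ everywhere if $\Lambda\ne\emptyset$.
\item[(b)] If $r\le1$ and $\beta(p)>3r$, then $\nu$ is injective and distance preserving on $(B(p,r),\rho)$, and $\nu(B(p,r)\cap U)$ is an open convex set. The set $B(p,r)\cap\partial U$ is mapped into its boundary.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) By Lemma~\ref{lem:star} and continuity, the equality holds where $\rho(p,q)\le\pi$. So the set $\{q\in U\,;\,\rho(p,q)=\pi\}$ lies in $\nu^{-1}(-\nu(p))$. It is closed and discrete, and cannot separate the surface $U$. Hence $\rho(p,\cdot)\le\pi$.

(b) Let $q,q'\in B(p,r)\cap U$. Since $\beta(q)>2r$, they are joined by a segment, of length $\rho(q,q')$. The segment lies in $B(p,3r)$, where $\rho(p,\cdot)$ is the spherical distance from $\nu(p)$. A spherical disc of radius $r$ is convex, so the segment lies in $B(p,r)$. This gives the convexity. By continuity, $\nu$ preserves distances on all of $B(p,r)$. It is injective because $\rho$ separates the points of $\overline U\setminus\Lambda$, and the last assertion follows.
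\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\Lambda=\emptyset$. By Proposition~\ref{prop:convex}\,(a), $\nu$ is injective on $\overline U$. By Lemma~\ref{lem:star}, the open set $\nu(U)$ contains the shortest arc between any two of its points that are not antipodal. It is not all of $S^2$, since a sphere carries no metric of negative curvature. So $\nu(U)$ is a convex domain in a hemisphere. Its boundary is a closed curve of length at most $2\pi$, and
\[
 \Area(U)\le\int_U|K|\,dA\le2\pi .
\]
If $\partial U=\emptyset$, then $U$ is a complete simply connected surface of negative curvature. Such a surface has infinite area, a contradiction.

Otherwise, let $\gamma$ be a singular curve in $\partial U$. It is mapped injectively into $\partial\nu(U)$. By Lemma~\ref{lem:fold}\,(a), its $ds^2$-length is at most $2\pi$, so by completeness $\gamma$ is a closed curve. Then $\nu(\gamma)=\partial\nu(U)$, and $\nu$ maps $\overline U$ homeomorphically onto a closed disc. Stokes' theorem gives
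\[
 0<\int_U|K|\,dA=\int_{\partial U}\alpha=\int_{\partial U}\kappa_s\,ds\le0,
\]
which is again a contradiction.
\end{proof}

\begin{remark}
The hypotheses pass to finite coverings. So the theorem also holds if $M^2$ is non-orientable, or if $\nu$ is defined only up to sign.
\end{remark}

\section{Total curvature}\label{sec:total}
\begin{theorem}\label{thm:balance}
Let $f$ be as in Theorem~\ref{thm:main}, and let $U$ be a regular component. Suppose that the points of $\partial U$ with $\kappa_s>0$ form a relatively compact set. Then $\partial U$ is compact, $U$ has finite area, and
\[
 \int_U|K|\,dA=\int_{\partial U}\kappa_s\,ds .
\]
\end{theorem}

We keep the notation of Section~\ref{sec:main}. Now $\Lambda$ is compact, and it is non-empty by Theorem~\ref{thm:main}.

\begin{proof}[Proof of the first two assertions]
The function $\beta$ is positive off $\Lambda$, so it has a positive lower bound on the frontier of a compact neighborhood of $\Lambda$. Hence $\{\beta\le6r\}$ is compact for some $r\in(0,1]$.

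We claim that $(\overline U,\rho)$ is totally bounded. Every ball $B(p,r)$ is totally bounded: either $\beta(p)\le3r$ and the ball is relatively compact, or Proposition~\ref{prop:convex}\,(b) applies. If $\{\beta\le s\}$ is covered by finitely many balls of radius $r/2$, then the concentric balls of radius $r$ cover $\{\beta\le s+r/4\}$. Since $\beta\le\pi$, the claim follows by induction.

Thus $\overline U$ is covered by a compact set and finitely many balls as in Proposition~\ref{prop:convex}\,(b). A convex set in a hemisphere has area and perimeter at most $2\pi$. So $\Area(U)\le\int_U|K|\,dA<\infty$, and the total length of $\nu|_{\partial U}$ is finite. By Lemma~\ref{lem:fold}\,(a), each curve in $\partial U$ has finite $ds^2$-length, and hence is closed.

It remains to see that there are finitely many such curves. Only finitely many meet $\{\beta\le6r\}$. Suppose that one of the others has $\nu$-length less than $r/2$. Then it lies in a ball $B(p,r)$ with $\beta(p)>3r$, and it is mapped onto the whole boundary of the convex set $\nu(B(p,r)\cap U)$. So this ball is compact as well as open, and equals $\overline U$. This contradicts $\Lambda\ne\emptyset$. Hence all the other curves have $\nu$-length at least $r/2$, and their number is finite.
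\end{proof}

For the formula we use the following known result.

\begin{fact}[G\'alvez-Mart\'\i{}nez-Teruel \cite{GMT}]\label{fact:GMT}
A complete surface immersed in $\R^3$ whose curvature is bounded above by a negative constant outside a compact set has finite total curvature and is properly immersed. Its ends are asymptotic to half-lines.
\end{fact}

This applies to the ends of $\overline U$. Indeed, remove a collar of $\partial U$, take two copies of what remains, and join them along the boundary by bands whose cross-section is a small loop. The result is a complete immersed surface. By Huber's theorem \cite{Hu}, a complete surface of finite total curvature has finite topological type. So $\overline U$ has finitely many ends, each of the form $E=S^1\times[0,\infty)\subset U$. The map $f|_E$ is proper and stays at bounded distance from a half-line. Let $e$ be the unit direction of this half-line, and set
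\[
 H:=\inner fe,\qquad G:=\inner\nu e .
\]
An \emph{essential loop} means an embedded non-contractible loop in $E$.

\begin{lemma}[Structure of an end]\label{lem:end}
The function $G$ tends to $0$ at infinity in $E$, and does not vanish outside a compact set. Far out in $E$, the principal lines have rotation number zero along an essential loop, both relative to $\nabla H$ and relative to the tangent of the loop.
\end{lemma}
\begin{proof}
Fix $\eta>0$. For unit vectors $\tau$ with $\inner\tau e\ge\eta$, the function $\inner f\tau$ tends to $\infty$ on $E$, uniformly in $\tau$. Since $K<0$, all its critical points are non-degenerate saddles. Consider a regular level greater than $\max_{\partial E}|f|$. It is a single essential loop, because otherwise some of its components would bound a disc or an annulus containing an extremum. Two such levels bound an annulus, which has Euler number zero and so contains no saddle. As $p$ is critical for $\tau=\pm\nu(p)$, we conclude that $|G|<\eta$ outside a compact set. Thus $G\to0$. We have also shown that high levels of $H$ are essential loops without critical points.

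Suppose that $G(p_j)=0$ for a sequence $p_j\to\infty$ in $E$. By total boundedness, we may assume that it is a Cauchy sequence for $\rho$. The distances $\rho(p_j,\partial E)$ have a positive lower bound. So there is a ball $B=B(p,r')\subset E$, as in Proposition~\ref{prop:convex}\,(b), such that $p_j\in B(p,r'/2)$ for all large $j$. The limit $y^*$ of $\nu(p_j)$ is a boundary point of the open convex set $\nu(B)$.

Let $y$ be any boundary point of $\nu(B)$ with $\dist(y,\nu(p))<r'$. Points of $B$ whose images tend to $y$ must diverge in $E$, since a limit point would belong to $B$. So $y$ lies on the equator $e^\perp$. Thus the boundary of $\nu(B)$ near $y^*$ is an arc of the equator. By convexity, $\nu(B)$ does not meet the equator, which contradicts $G(p_j)=0$.

After shortening $E$, we may therefore assume $0<|G|<1$ on $E$. Then $G$ and $H$ have no critical points. For small $\varepsilon>0$, the level $\{|G|=\varepsilon\}$ is compact, and it is an essential loop by the argument above. So each of $\nabla G$ and $\nabla H$ is normal to some essential loop. Any two essential loops are isotopic. Hence both fields have rotation number zero relative to the tangent of every essential loop.

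On the other hand, $\nabla G=-\mathcal S\,\nabla H$, where $\mathcal S$ is the shape operator. Deforming the eigenvalues of $\mathcal S$ to $1$ and $-1$ turns it into the reflection in a principal line. So the rotation number of $\nabla G$ relative to $\nabla H$ is twice that of this line. The latter is therefore zero.
\end{proof}

\begin{proof}[Proof of the formula in Theorem~\ref{thm:balance}]
Cut each end along the loop $c_\varepsilon=\{|G|=\varepsilon\}$. These loops go to infinity as $\varepsilon\to0$. By Stokes' theorem for $\alpha$, it suffices to show that $\int_{c_\varepsilon}\alpha\to0$.

The vector $\nabla H$ is the projection of $e$ to $\nu^\perp$. So the orthonormal frame determined by $\nabla H$ is the pull-back of the frame of meridians and parallels on $S^2$. Its connection form is $\pm G\,d\vartheta$, where $\vartheta$ is the longitude of $\nu$ about $e$. By Lemma~\ref{lem:end}, this form differs from $\alpha$ by an exact form on $E$. Hence $\int_{c_\varepsilon}\alpha=2\pi m\varepsilon$, with an integer $m$ that does not depend on $\varepsilon$.
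\end{proof}

\begin{corollary}\label{cor:type}
Let $f$ be as in Theorem~\ref{thm:main}, and suppose that $\kappa_s\le0$ outside a compact set. Then $\Sigma_f$ is compact, $M^2$ is a torus or a cylinder, and
\[
 \int_{M^2}K\,dA+2\int_{\Sigma_f}\kappa_s\,ds=0 .
\]
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, the closure of every regular component meets a fixed compact set. So there are finitely many components. Summing Theorem~\ref{thm:balance} over them gives the compactness of $\Sigma_f$ and the formula. The principal directions form a pair of transversal lines in $TM^2$ without singular points. By Lemma~\ref{lem:end}, they have rotation number zero along loops that cut off the ends. The Poincar\'e-Hopf theorem gives $\chi(M^2)=0$.
\end{proof}

For compact $M^2$, compare \cite{SUY2}. The corollary applies in particular to fronts with $K\le-1$ that are complete in the sense of \cite{SUY}.

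\begin{example}[Surfaces of revolution with $K=-1$]\label{ex:rot}
Each circular cuspidal edge of these surfaces has $\int\kappa_s\,ds=2\pi$. The pseudosphere has one edge and two regular components of area $2\pi$. So equality holds in \eqref{eq:ineq}.

Next, let the distance from the axis be $c\sinh s$, where $0<c<1$ and $s$ is the arclength of the profile. Continuing periodically gives an intrinsically complete front. A regular component is bounded by one edge and by one singular curve that is mapped to a point of the axis. This curve contributes $-2\pi c$ to the right-hand side of \eqref{eq:balance}, and the area of the component is $2\pi(1-c)$.
\end{example}

\section{Fronts of constant negative curvature}\label{sec:const}
A front is \emph{weakly complete} if the Riemannian metric $|df|^2+|d\nu|^2$ is complete. This is weaker than intrinsic completeness. When $K=-1$, the classical arguments of Hazzidakis \cite{Ha} and Holmgren \cite{Ho} can be carried across the singular set, and they give \eqref{eq:ineq} in general.

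\begin{theorem}\label{thm:const}
Let $f\colon M^2\to\R^3$ be a weakly complete front with $K=-1$, whose singular points are non-degenerate. If $\int_{\Sigma_f}\kappa_s^+\,ds<\infty$, then $f$ has finite area and
\[
 \Area(M^2)=2\int_{\Sigma_f}\kappa_s\,ds .
\]
\end{theorem}
\begin{proof}
The metric $|df|^2+|d\nu|^2$ is flat (\cite[Example 1.20]{SUY}). So the asymptotic Chebyshev net $(u,v)$ identifies $M^2$ with the quotient of $\R^2$ by a discrete group of translations. For a principal frame $e_1,e_2$ we have
\[
 f_u=\cos\tfrac\theta2\,e_1-\sin\tfrac\theta2\,e_2,\qquad
 f_v=\cos\tfrac\theta2\,e_1+\sin\tfrac\theta2\,e_2,\qquad \theta_{uv}=\sin\theta=\lambda .
\]
Since $f_{uv}$ is normal, $\alpha=(\theta_v\,dv-\theta_u\,du)/2$. The function $\psi:=\arccos(\cos\theta)\in[0,\pi]$ is well defined on $M^2$, and $d\psi=\sign(\lambda)\,d\theta$ almost everywhere.

Set $\mu:=dA-2\kappa_s\,ds$, and let $\chi$ be a smooth function with compact support. Applying Stokes' theorem to $\chi\alpha$ on each regular component and adding, we get
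\begin{equation}\label{eq:weak}
 \int\chi\,d\mu=-\frac12\iint(\chi_u\psi_v+\chi_v\psi_u)\,du\,dv
 =\iint\psi\,\chi_{uv}\,du\,dv .
\end{equation}
The negative part of $\mu$ is finite by assumption, and we have to show that $\mu(M^2)=0$. Let $\zeta\colon\R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

If $M^2$ is a torus, take $\chi=1$. If it is a cylinder, take $\chi=\zeta(t/R)$, where $t$ is a non-zero linear function invariant under the translations. Then \eqref{eq:weak} is $O(1/R)$, and we let $R\to\infty$.

If $M^2=\R^2$, take $\chi=\zeta(u/R)\zeta(v/R)$. Then \eqref{eq:weak} is bounded in $R$. So $\mu$ is finite, and
\[
 \iint|\theta_{uv}|\,du\,dv=\iint|\sin\theta|\,du\,dv<\infty .
\]
Hence, for each compact interval $I$, the functions $\theta_u(\cdot,v)$ converge in $L^1(I)$ as $v\to\infty$. Choose $v_j\to\infty$ such that $\int_I|\sin\theta(u,v_j)|\,du\to0$. Modulo constants in $2\pi\Z$, a subsequence of $\theta(\cdot,v_j)$ converges uniformly on $I$. The limit is continuous with values in $\pi\Z$, so it is constant. Thus the limit of $\theta_u(\cdot,v)$ is zero, and
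\[
 \int_{\R}|\theta_u(u,v)|\,du\le\int_v^\infty\!\!\int_{\R}|\sin\theta|\,du\,dv'\longrightarrow0\qquad(v\to\infty).
\]
The same holds as $v\to-\infty$. Now \eqref{eq:weak} equals $-\iint\psi_u\chi_v\,du\,dv$, where $|\psi_u|=|\theta_u|$, and $\chi_v=O(1/R)$ is supported in $R\le|v|\le2R$. So it tends to $0$ as $R\to\infty$.
\end{proof}

\end{document}
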